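\documentclass[a4paper,11pt]{article}
\usepackage[scale=0.75]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathbb P}
\newcommand{\e}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\z}{\mathbf z}

\title{Edge lengths in the stable multi-matching of a Poisson process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stable multi-matching of Deijfen, H\"aggstr\"om and Holroyd turns a Poisson process on $\R^d$ into a simple graph with i.i.d.\ degrees, by joining close points first. Let $D$ be the degree of a typical point and $M$ the length of its longest edge. We show that for $a>0$
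\[
\e^*(M^{ad})<\infty
\quad\iff\quad
a<1\ \text{ and }\ \sum_{k\geq1}k^{a-1}\p(D\geq k)^{1-a}<\infty,
\]
and give a similar criterion for the sum over all edges at the point. This holds in every dimension and for every degree law, apart from constant degree $2$ on the line with $a\geq1$. The main case is $a=1$, which was known for degree $1$ and, by a parity argument, for laws on the line that allow an odd degree. In particular the mean edge length on the line is infinite for the constant degrees $4,6,8,\dots$
\end{abstract}

\section{Introduction}

A basic way to build a spatial network with prescribed degrees is to scatter points at random and repeatedly add the shortest edge that is still allowed. The price of this greedy rule is paid by the last points to be served, which may have to look very far for a neighbour. When every degree is $1$ the price was found by Holroyd, Pemantle, Peres and Schramm \cite{HPPS}: in $\R^d$ the edge length has finite moments of all orders below $d$, and an infinite moment of order $d$. Here we solve the same problem for general degrees.

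Let $\cP$ be a Poisson process of intensity $1$ on $\R^d$, whose points $x$ carry i.i.d.\ degrees $D_x$ with law $\mu$ on $\{1,2,\dots\}$. Given a simple graph on $\cP$ with these degrees, let $M_x$ be the length of the longest edge at $x$, and say that $x$ \emph{desires} the site $z\in\R^d$ if $|x-z|<M_x$. The graph is \emph{stable} if any two points that desire each other are adjacent. By \cite[Proposition 2.2]{DHH} there is almost surely exactly one stable graph, the \emph{stable multi-matching}.

Write $\p^*$ and $\e^*$ for the Palm version, in which a point with an independent degree $D\sim\mu$ is added at the origin. We measure the edges of this point by
\[
M=M_0,\qquad T_\alpha=\sum_{y\sim0}|y|^\alpha .
\]
In the original process, let $N$ be the number of points that desire the origin.

Deijfen \cite{D} showed that some translation-invariant graph with degree law $\mu$ has $\e^*(T_1)<\infty$ if and only if $\e(D^{(d+1)/d})<\infty$. The edge lengths of the stable graph were taken up by Deijfen, Holroyd and Peres \cite{DHP}. For bounded degrees they proved
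\begin{equation}\label{eq:old}
\p^*(M>t)\leq Ct^{-d}.
\end{equation}
Their lower bounds are on the line. There $N=\infty$, and hence $\e^*(M)=\infty$, if $\mu$ charges an odd integer \cite[Proposition 1.6]{DHP} or if the graph has no infinite component \cite[Theorem 1.3]{DHP}.

These arguments leave out two natural families. One is large degrees in $d\geq2$, where an infinite component exists \cite[Theorem 1.2]{DHH}. The other is even degrees on the line, where \cite{DHP} asks whether an infinite component always exists (see also \cite{BFH}). For constant degree $2$ on the line, percolation is equivalent to $N<\infty$, and \cite{DHP} gives strong Monte Carlo evidence that both hold. One might therefore expect short edges for every even law. We show that this fails for all the other even laws, and we determine which moments are finite.

\section{Results}

We begin with the critical moment.

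\begin{theorem}\label{thm:critical}
Let $d\geq1$ and let $\mu$ be any degree law with $(d,\mu)\neq(1,\delta_2)$. Then:
\begin{enumerate}[label=(\alph*)]
\item almost surely $N=\infty$;
\item $\e^*(M^d)=\infty$;
\item if $d=1$, almost surely infinitely many edges cross the origin.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not settle the case $(1,\delta_2)$. By \cite[Theorem 1.3]{DHP}, part (a) is false there if the graph percolates, as it is believed to. So the exclusion is expected to be necessary.
\end{remark}

\begin{remark}
We also do not decide whether the other even laws percolate on the line. The theorem shows that the sufficient condition $N<\infty$ of \cite{DHP} never holds for them.
\end{remark}

Below the critical moment, the answer depends only on the tail of the degree law.

\begin{theorem}\label{thm:moments}
For every $d\geq1$, every $\mu$ and every $0<a<1$:
\begin{enumerate}[label=(\alph*)]
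\item the longest edge satisfies
\[
\e^*(M^{ad})<\infty\iff\sum_{k\geq1}k^{a-1}\p(D\geq k)^{1-a}<\infty;
\]
\item the sum over all edges satisfies
\[
\e^*(T_{ad})<\infty\iff\sum_{k\geq1}k^{a}\,\p(D\geq k)^{1-a}<\infty.
\]
\end{enumerate}
\end{theorem}

Since $T_\alpha\geq M^\alpha$, the two theorems decide the finiteness of $\e^*(M^\alpha)$ and $\e^*(T_\alpha)$ for every $\alpha>0$ whenever $(d,\mu)\neq(1,\delta_2)$.

\begin{remark}
Suppose $\p(D\geq k)\asymp k^{-\tau}$. Then $\e^*(M^\alpha)<\infty$ exactly when $\alpha<d\tau/(\tau+1)$, and the mean total edge length $\e^*(T_1)$ is finite exactly when
\[
d\geq2\qquad\text{and}\qquad\tau>\frac{d+1}{d-1}.
\]
By \cite{D}, the best invariant graph needs only $\tau>(d+1)/d$.
\end{remark}

\section{Methods of proofs}\label{sec:methods}

The known route to $N=\infty$ comes from \cite{HPPS}. If finitely many points desire a site, delete their components. A new point at that site then finds no partner, which is impossible for a Poisson process. This needs the components to be finite. We keep the same final contradiction, but reach it by adding points that use up unwanted degree.

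It is convenient to measure lengths by volumes. Let $B_v$ be the closed ball of volume $v$ about the origin, let $V$ be the volume of a ball of radius $M$, and let $N(v)$ count the points of $B_v$ that desire the origin. The Mecke formula \cite[Chapter 4]{LP} gives
\begin{equation}\label{eq:Lambda}
\Lambda(v):=\e\big(N(v)\big)=\int_0^v n(u)\,{\rm d}u,\qquad\text{where } n(u):=\p^*(V>u).
\end{equation}

The proofs are then organised as follows.
\begin{itemize}
\item Theorem~\ref{thm:critical}(b) follows from part (a), because $\e(N)=\e^*(V)$ by \eqref{eq:Lambda}.

\item Theorem~\ref{thm:critical}(c) also follows from part (a). Whether a site is crossed by finitely many edges does not depend on the site, so by ergodicity this event has probability $0$ or $1$. Suppose it is $1$, and let $A_t$ be the union of the open intervals spanned by edges longer than $t$. For large $t$ we have $\p(0\in A_t)<1/3$, and the components of $A_t$ are bounded. A site desired by a point with $M_x>t$ lies in the concentric threefold enlargement of one of these components. By stationarity the origin does so with probability at most $3\p(0\in A_t)<1$, which contradicts $N=\infty$.

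\item The upper bounds in Theorem~\ref{thm:moments} apply the counting argument behind \eqref{eq:old} to each dyadic range of degrees.

\item For the lower bounds we show that a point added at the origin has at most $2N(v)$ neighbours in $B_v$, whatever its degree.

\item For Theorem~\ref{thm:critical}(a) we build a small cluster that absorbs exactly two edges from a given point, and a thin wire that absorbs one edge from each of two given points. When $d\geq2$ or an odd degree is available, we can then imitate the removal of any finite set of edges. With even degrees on the line a wire cannot avoid the other points. There we separate the two half-lines and reduce their unmet demand two edges at a time, until each side needs at most one edge.
\end{itemize}

We prove Theorem~\ref{thm:moments} in Sections~\ref{sec:upper} and~\ref{sec:lower}, and Theorem~\ref{thm:critical}(a) in Section~\ref{sec:critical}.

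\section{Upper bounds on the moments}\label{sec:upper}

The first lemma is proved as in \cite{HPPS} and \cite[Proposition 1.5]{DHP}.

\begin{lemma}\label{lem:clique}
For all $s,v>0$ we have $\p^*(V>v,\ D\leq s)\leq 2^ds/v$.
\end{lemma}

\begin{proof}
Let $t$ be the radius of $B_v$. Consider the points $x$ with $M_x>t$ and $D_x\leq s$ in a ball of radius $t/2$. They are pairwise adjacent by stability, and each has a further edge longer than $t$. So there are at most $s$ of them, while their expected number is $2^{-d}v\,\p^*(V>v,\ D\leq s)$.
\end{proof}

To treat both parts of Theorem~\ref{thm:moments} together, take $\beta\in\{0,1\}$ and put
\[
Y_0=M^{ad},\qquad Y_1=T_{ad},\qquad \gamma=a+\beta,\qquad f_j=\p(D\geq2^j)\quad(j\in\mathbb Z).
\]
After grouping terms dyadically, the theorem says that $\e^*(Y_\beta)<\infty$ if and only if
\begin{equation}\label{eq:series}
\sum_{j\geq0}2^{j\gamma}f_j^{1-a}<\infty.
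\end{equation}

By Lemma~\ref{lem:clique},
\[
\e^*\big(V^a;\ 2^j\leq D<2^{j+1}\big)
\leq\int_0^\infty av^{a-1}\min\Big(f_j,\frac{2^{d+j+1}}{v}\Big){\rm d}v
=\frac{2^{a(d+j+1)}f_j^{1-a}}{1-a}.
\]
As $Y_\beta\leq D^\beta M^{ad}$, summing over $j$ shows that \eqref{eq:series} implies $\e^*(Y_\beta)<\infty$.

\section{Lower bounds on the moments}\label{sec:lower}

\subsection{Comparing two greedy graphs}

A \emph{configuration} $\omega$ is a locally finite set of points with capacities $D_x\in\{0,1,2,\dots\}$. We will sometimes add one point of infinite capacity, called a \emph{hub}. Write $\omega+(z,j)$ for $\omega$ with a new point of capacity $j$ at $z$, and $\omega+(\z,j)$ when such a point is added at each entry of $\z=(z_1,\dots,z_m)$.

Call $\omega$ \emph{regular} if distinct pairs of points have distinct lengths and there is no descending chain, meaning an infinite sequence of distinct points with $|x_i-x_{i+1}|$ decreasing. The Poisson process is almost surely regular \cite{HM,DL}. Adding finitely many points preserves regularity for almost every choice of their positions, and we always discard the exceptional positions.

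The \emph{greedy graph} $G(\omega)$ of a regular configuration is defined by the rule
\begin{equation}\label{eq:rule}
x\sim y\iff\text{each $u\in\{x,y\}$ has fewer than $D_u$ edges shorter than $|x-y|$.}
\end{equation}
This refers each pair to the finitely many shorter pairs that meet it. An infinite sequence of such references would contain a descending chain, obtained by always leaving a point along the last pair that contains it. By K\"onig's lemma, each pair therefore depends on only finitely many others. So $G(\omega)$ is well defined, and any given pair has the same status in $G(\omega)$ as in the greedy graph of the points in a sufficiently large ball. This also makes all the sets below measurable.

In a simple graph with degrees at most the capacities, call $x$ \emph{saturated} if it has exactly $D_x<\infty$ edges. Then $M_x$ is the length of its longest edge, or $0$ if it has none. For all other points put $M_x=\infty$. A \emph{blocking pair} consists of two non-adjacent points that desire each other. Checking \eqref{eq:rule} on edges and on non-edges gives
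\begin{equation}\label{eq:blocking}
\text{such a graph is $G(\omega)$ if and only if it has no blocking pair.}
\end{equation}
In particular $G(\cP)$ is the stable multi-matching, and almost surely it saturates every point.

The next lemma is a counting version of the familiar fact that adding a vertex changes a greedy matching along one alternating path.

\begin{lemma}\label{lem:compare}
Let $\omega'$ be obtained from $\omega$ by lowering capacities by a finite total amount $w\geq0$. Let $\omega+(z,j)$ be regular, where $j\leq\infty$. For $t>0$ define:
\begin{itemize}
\item $q_t$, the number of edges of length at most $t$ at $z$ in $G(\omega+(z,j))$;
\item $N_t$, the number of points within distance $t$ of $z$ that desire $z$ in $G(\omega')$;
\item $r_x(t)$ and $r'_x(t)$, the capacity of $x$ minus its number of edges of length at most $t$, in $G(\omega+(z,j))$ and $G(\omega')$ respectively.
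\end{itemize}
Then
\[
q_t+\sum_{x\in\omega}|r_x(t)-r'_x(t)|\leq w+2N_t .
\]
\end{lemma}

\begin{proof}
First let $\omega$ be finite, and build both graphs by examining pairs in increasing order of length. The left-hand side starts at $w$.

Consider a pair $\{x,y\}$ not containing $z$. Nothing changes unless exactly one graph accepts it. In that case one endpoint, say $x$, has no capacity left in the rejecting graph and has some in the accepting graph. So $|r_x-r'_x|$ falls by $1$, while $|r_y-r'_y|$ rises by at most $1$.

When a pair $\{z,x\}$ is accepted, $q$ rises by $1$. If $r'_x=0$ at that moment, then $|r_x-r'_x|$ falls by $1$. Otherwise $x$ desires $z$ in $G(\omega')$, and the left-hand side rises by at most $2$. This proves the finite case.

In general, restrict to a large ball. Each of $q_t$, $N_t$, $r_x(t)$ and $r'_x(t)$ involves finitely many pairs, so it stabilises as the ball grows. Fatou's lemma completes the proof.
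\end{proof}

\subsection{Necessity of the series condition}

Apply Lemma~\ref{lem:compare} with $\omega=\omega'=\cP$ and the added point $(0,D)$. That point has at most $2N(v)$ neighbours in $B_v$. Here $N(v)$ is independent of $D$, and $\p(N(v)\leq2\Lambda(v))\geq1/2$ by Markov's inequality. Hence
\begin{equation}\label{eq:far}
\p^*\big(\text{the origin has at least $D-4\Lambda(v)$ neighbours outside $B_v$}\ \big|\ D\big)\geq\tfrac12 .
\end{equation}

\begin{proposition}
If $\e^*(Y_\beta)<\infty$ then \eqref{eq:series} holds.
\end{proposition}

\begin{proof}
We may assume that $D$ is unbounded. By \eqref{eq:far} we have $n(v)\geq\frac12\p(D>4\Lambda(v))$, so the concave function $\Lambda$ increases strictly to infinity. For $j\geq0$ define $v_j$ and $g_j$ by
\[
\Lambda(v_j)=2^{j-3},\qquad g_j=2^j/v_j .
\]
Constants $C$ below do not depend on $j$ or $J$.

Concavity gives $v_{j+1}\geq2v_j$, so $\sum_jv_j^a\mathbf 1\{y\notin B_{v_j}\}\leq C|y|^{ad}$ for every $y$. By \eqref{eq:far}, with probability at least $f_j/2$ the origin has at least $2^{j-1}$ neighbours outside $B_{v_j}$. For both values of $\beta$ it follows that
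\begin{equation}\label{eq:weighted}
\sum_{j\geq0}2^{j\gamma}f_jg_j^{-a}=\sum_{j\geq0}2^{j\beta}f_jv_j^a\leq C\,\e^*(Y_\beta)<\infty.
\end{equation}

Next, $2^{j-3}=\Lambda(v_{j+1})-\Lambda(v_j)\leq n(v_j)v_{j+1}$. For any integer $\ell\geq1$, Lemma~\ref{lem:clique} with $s=2^{j-\ell}$ therefore gives
\begin{equation}\label{eq:recursion}
g_{j+1}\leq16\,n(v_j)\leq16f_{j-\ell}+2^{d+4-\ell}g_j .
\end{equation}
Fix $\ell$ with $2^{\gamma+(d+4-\ell)(1-a)}\leq1/2$, and put
\[
F_J=\sum_{j=0}^J2^{j\gamma}f_j^{1-a}\geq1,\qquad H_J=\sum_{j=0}^J2^{j\gamma}g_j^{1-a}.
\]
Raising \eqref{eq:recursion} to the power $1-a$ and summing with these weights gives $H_J\leq CF_J+H_J/2$, so $H_J\leq CF_J$. By H\"older's inequality and \eqref{eq:weighted},
\[
F_J=\sum_{j=0}^J\big(2^{j\gamma}f_jg_j^{-a}\big)^{1-a}\big(2^{j\gamma}g_j^{1-a}\big)^{a}\leq CH_J^{a}\leq CF_J^{a}.
\]
Since $a<1$, the sums $F_J$ are bounded.
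\end{proof}

This finishes the proof of Theorem~\ref{thm:moments}.

\section{Lower bound on $N$}\label{sec:critical}

\subsection{Lowering capacities by adding points}

Fix $k$ with $\mu(\{k\})>0$, choosing $k\neq2$ if $d=1$. Call a regular configuration $\omega$ \emph{fragile} if, for some $m\geq0$, the set
\[
\big\{\z\in(\R^d)^m:\ G(\omega+(\z,k))\text{ has an unsaturated point}\big\}
\]
has positive Lebesgue measure. For $m=0$ this means that $G(\omega)$ has an unsaturated point.

\begin{lemma}\label{lem:notfragile}
Almost surely $\cP$ is not fragile.
\end{lemma}

\begin{proof}
By the multivariate Mecke formula, $\mu(\{k\})^m$ times the expected measure of the set above equals
\[
\e\sum\mathbf 1\{G(\cP)\text{ has an unsaturated point}\}=0,
\]
where the sum runs over ordered $m$-tuples of distinct points of degree $k$.
\end{proof}

\begin{lemma}\label{lem:moves}
A regular configuration $\omega$ is fragile in each of the following cases.
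\begin{enumerate}[label=(\alph*)]
\item Lowering the capacity of some point $x$ by $2$ gives a fragile configuration.
\item For some $1\leq j\leq k$ with $k-j$ even, $\omega+(\mathbf u,j)$ is fragile for a set of tuples $\mathbf u$ of positive measure.
\item $k$ is odd, and lowering the capacity of some point $x$ by $1$ gives a fragile configuration.
\item $k$ is even, $d\geq2$, and lowering the capacities of two points $x,y$ by $1$ each gives a fragile configuration, where the segment $[x,y]$ contains no other point of $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
In cases (a), (c) and (d), let $\omega'$ be the lowered configuration and let $Z$ be a set of positive measure witnessing that it is fragile. Let $K$ be the point $x$, or the segment $[x,y]$ in case (d). This set is compact and has measure zero. After shrinking $Z$, there is thus a $\delta>0$ such that, for all $\z\in Z$, every point of $\omega+(\z,k)$ other than the lowered ones is at distance more than $\delta$ from $K$.

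We will add auxiliary points near $K$, with positions ranging over an open set that does not depend on $\z$. They will be saturated by edges among themselves and to the lowered points. These edges will use exactly the capacity removed in $\omega'$, and will be shorter than any pair formed by a lowered point and another point of $\omega+(\z,k)$. On the remaining pairs, \eqref{eq:rule} is then the rule for $\omega'+(\z,k)$, so some point is left unsaturated.

(a) Take a unit vector $e$ and $\varepsilon<\delta/11$. Add $k+1$ points of capacity $k$, each within $\varepsilon/10$ of the stated position:
\[
u\text{ at }x+2\varepsilon e,\qquad c_1,\dots,c_{k-1}\text{ at }x+3\varepsilon e,\qquad u'\text{ at }x+5\varepsilon e .
\]
Pairs inside $\{x,u,u',c_1,\dots,c_{k-1}\}$ are shorter than all pairs leaving this set. Those shorter than $2.5\varepsilon$ are $xu$, $uc_i$, $c_ic_{i'}$ and $c_iu'$. No point lies in more of them than its capacity, so they are all accepted. They saturate $u$ and every $c_i$, and leave $u'$ one edge short. The pairs $xc_i$ and $uu'$ are therefore rejected, and then $xu'$ is accepted because $D_x\geq2$. All auxiliary points are now saturated and $x$ has used two edges, as required.

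(b) By repeated use of (a), $\omega+(\mathbf u,k)$ is fragile for the same tuples $\mathbf u$. On a subset of positive measure the number $m$ of witnessing points is the same, and Fubini's theorem applies.

(c) Add one point of capacity $1$ within $\delta/3$ of $x$. It is joined to $x$, and we conclude by (b).

(d) Divide $[x,y]$ into at least two equal parts of length $\varepsilon<\delta/2$. Add a point of capacity $2$ within $\varepsilon/10$ of each interior division point. Consecutive pairs along this wire from $x$ to $y$ have length at most $1.2\varepsilon$. Every other pair meeting the wire has length at least $1.8\varepsilon$. So the consecutive pairs are accepted. They saturate the auxiliary points and use one edge at each of $x$ and $y$. Again we conclude by (b).
\end{proof}

\subsection{The case $d\geq2$ or $k$ odd}

Suppose that $\p(N<\infty)>0$. By translation invariance and Fubini's theorem, with positive probability the sites desired by finitely many points form a set of positive measure. There are only countably many finite subsets of $\cP$. So on this event there are a finite set $S\subset\cP$ and a set $Z\subset\R^d$ of positive measure such that no point outside $S$ desires a site of $Z$.

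Delete every edge that meets $S$, each time lowering the capacities of both endpoints by $1$, and call the resulting configuration $\omega'$. No $M_x$ increases, and $M_x=0$ on $S$. Hence there is no blocking pair, and by \eqref{eq:blocking} the remaining graph is $G(\omega')$. No point now desires a site of $Z$, so a point added there stays isolated. Thus $\omega'$ is fragile.

Now restore the capacities one edge at a time. If $k$ is odd, Lemma~\ref{lem:moves}(c) preserves fragility at each step. If $k$ is even, Lemma~\ref{lem:moves}(d) does so, since in $d\geq2$ almost surely no three points are collinear. So $\cP$ is fragile with positive probability, contrary to Lemma~\ref{lem:notfragile}.

\subsection{Even degrees on the line}

It remains to treat $d=1$ with $k\geq4$ even. A \emph{left half} is a regular configuration whose points are bounded above. Its \emph{demand} $w(\omega)$ is the least total amount by which its capacities must be lowered so that the greedy graph satisfies
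\begin{equation}\label{eq:bounded}
\sup_x\,(x+M_x)<\infty .
\end{equation}
We put $w(\omega)=\infty$ if no finite amount suffices. Right halves and their demands are defined by reflection.

\begin{lemma}\label{lem:half}
Let $\omega$ be a left half with $w=w(\omega)<\infty$. For almost every sufficiently large $b$, one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item The left half $\omega+(b,2)$ has demand at most $w-2$.
\item Lowering some capacity of $\omega$ by $2$ gives a left half of demand at most $w-2$.
\item In $G(\omega+(b,\infty))$ the hub has degree at most $1$, and the other points satisfy \eqref{eq:bounded}.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega'$ be a lowering of total amount $w$ that satisfies \eqref{eq:bounded}, and take $b$ larger than the supremum. In $G(\omega')$ every point is saturated and none desires $b$. In $G(\omega+(b,\infty))$, let $q$ be the degree of the hub and let $U$ be the total unused capacity of the other points. Letting $t\to\infty$ in Lemma~\ref{lem:compare} gives
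\[
q+U\leq w .
\]
By \eqref{eq:blocking}, a point not adjacent to the hub does not desire $b$. So it is saturated and has $x+M_x\leq b$.

Suppose $q\geq2$. Give the hub capacity $2$ and keep only its two shortest edges. Lower every other capacity to the resulting degree, which costs $q-2+U\leq w-2$. No $M_x$ increases, and the point at $b$ does not desire the neighbours it has lost, so the new graph is again greedy. Every $M_x$ is finite, and all but finitely many points have $x+M_x\leq b$. This gives (i).

Suppose $q\leq1$ and $U\geq1$. Then the hub has exactly one neighbour $x$, which holds all the unused capacity, so $D_x\geq U+1\geq2$. Removing the hub and lowering $D_x$ by $U+1$ leaves a greedy graph that satisfies \eqref{eq:bounded}. So after lowering $D_x$ by $2$ the demand is at most $U-1\leq w-2$. This gives (ii).

The remaining case, $q\leq1$ and $U=0$, gives (iii).
\end{proof}

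For a left half $\omega_-$ and a right half $\omega_+$, write $\omega_L$ for the union of $\omega_-$ and the translate of $\omega_+$ by $L$.

\begin{proposition}\label{prop:join}
Suppose that $\omega_-$ and $\omega_+$ have finite demand, and that $\omega_L$ is regular for almost every $L>0$. Then $\omega_L$ is fragile for a set of $L>0$ of positive measure.
\end{proposition}

\begin{proof}
We use induction on the sum of the two demands, applying Lemma~\ref{lem:half} and its reflection. The regularity hypothesis is preserved by adding a point to either half at almost every position.

If (ii) holds for either half, apply the induction hypothesis to the lowered pair and then use Lemma~\ref{lem:moves}(a).

Suppose that (i) holds for one half on a set of $b$ of positive measure. For almost every such $b$ the induction hypothesis applies to the enlarged pair. By Fubini's theorem there is a set of $L$ of positive measure for which $\omega_L+(z,2)$ is fragile on a set of $z$ of positive measure. Lemma~\ref{lem:moves}(b) shows that $\omega_L$ is fragile for these $L$.

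Otherwise both halves satisfy (iii), for sets of hub positions $b_-$ and $b_+$ of positive measure. This case includes the base of the induction. Add points of capacity $k$ to $\omega_L$ at $b_-$ and $b_++L$. Take the two graphs from (iii), with these points in place of the hubs, and join the two new points by an edge. Each new point has degree at most $2<k$, so it is unsaturated and desires every site, just as a hub does. Thus there is no blocking pair within either half. For all large $L$, by \eqref{eq:bounded}, no other point desires a point of the opposite half. So the graph is greedy by \eqref{eq:blocking}, and it has unsaturated points. Fubini's theorem in $(b_-,b_+,L)$ gives the claim.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:critical}(a)]
Let $\omega_-$ and $\omega_+$ be the negative and positive points of $\cP$. For each $L>0$, the configuration $\omega_L$ is distributed as $\cP$ conditioned to have no point in $[0,L]$. That event has positive probability. So by Lemma~\ref{lem:notfragile} and Fubini's theorem, almost surely $\omega_L$ is regular and not fragile for almost every $L$.

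Suppose that $N<\infty$. Both endpoints of an edge crossing the origin desire it, so there are finitely many such edges. Delete them and lower the capacities accordingly. By \eqref{eq:blocking}, the graph left on each side is the greedy graph of that lowered half. Every $M_x$ is finite and only finitely many points desire the origin. So both halves have finite demand, and by Proposition~\ref{prop:join} this can happen only with probability zero.
\end{proof}

\begin{remark}
The assumption $k\neq2$ enters only through the inequality $2<k$ at the end of the proof of Proposition~\ref{prop:join}. With constant degree $2$, the two new points can be saturated as part of an infinite path.
\end{remark}

\end{document}
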